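\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\title{{\bf Logarithmic tensor category theory: A short proof of
coherence for the braided tensor category structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{assum}[rema]{Assumption}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epf}{\hspace{2em}$\square$}
\newcommand{\epfv}{\hspace{1em}$\square$\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bt}{\boxtimes}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

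\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang, Lepowsky and Zhang that
their associativity, braiding and unit isomorphisms make a suitable
category of generalized modules for a M\"obius or conformal vertex
algebra a braided monoidal category. Up to a matrix exponential, each
component of an iterated tensor product of elements is an ordinary
Laurent series, and this reduces coherence to elementary function
theory. The regular-singularity hypothesis of the original theorem is
not needed.
\end{abstract}

\tableofcontents
\vspace{2em}

In this paper we reprove Theorem 12.15 of \cite{HLZ8}, the main theorem
of the last part of the series of Huang, Lepowsky and Zhang on
logarithmic tensor category theory. The theorem says that certain
structures built in the earlier parts are coherent, and we start where
\cite{HLZ8} starts. Strongly graded generalized modules are defined in
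\cite{HLZ1}, logarithmic intertwining operators in \cite{HLZ2}, tensor
products in \cite{HLZ3} and the associativity isomorphisms in
\cite{HLZ6}. The facts that we need about them are stated below. From
\cite{HLZ8} itself we take only definitions.

\section{The braided monoidal structure and its coherence}

The proof rests on one observation. On a generalized module with real
weights, let $h$ act on the elements of weight $m$ as $L(0)-\fl{m}$.
Then $h$ is a module map. When it is applied to an intermediate module
in an iterated tensor product, it therefore induces an endomorphism of
the whole product, whose homogeneous subspaces are finite-dimensional.
All the nonintegral powers and logarithms in an iterated tensor product
of elements come from exponentials of these finite matrices. Once they
are removed, a Laurent series is left. The pentagon is then a
consequence of the absolute convergence of Laurent expansions, and each
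hexagon is a consequence of the identity theorem on a half plane.

Testing a diagram on tensor products of elements is the method of
\cite{HL}, \cite{H1} and \cite{HLZ8}, and the region that we use for the
pentagon comes from \cite{HLZ8}. We describe the structure isomorphisms
by means of a single intertwining operator, following Section 3.3 of
\cite{CKM} and \cite{CMY}. Normalization by matrix exponentials and the
half-plane picture of the hexagon are modeled on Drinfeld's treatment
\cite{D} of the Knizhnik--Zamolodchikov equations, although here there is
no differential equation. Analytic continuation has been used to pass
from iterated to multiple sums in \cite{K}, \cite{G} and Appendix A of
\cite{DH}. Moriwaki \cite{M} derives coherence from expansions of
conformal blocks along trees, using differential equations that require
$C_1$-cofiniteness.

Let $V$ be a strongly $A$-graded M\"obius or conformal vertex algebra,
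and let $\cC$ be a full subcategory of the category $\mathcal{M}_{sg}$ or
$\mathcal{GM}_{sg}$ of strongly $\tilde A$-graded ordinary or generalized
$V$-modules. An object $W$ is thus the direct sum of finite-dimensional
spaces $W^{(\beta)}_{[m]}$, of degree $\beta\in\tilde A$ and generalized
weight $m$, and for given $\beta$ and $m$ we have $W^{(\beta)}_{[m+k]}=0$
for all sufficiently negative integers $k$. We write
$\overline W=\prod_m W_{[m]}$, and $\pi_m$ for the projection to
$W_{[m]}$. Morphisms preserve both gradings, and we do not distinguish
them from their extensions to the completions. Intertwining operators are
logarithmic and grading-compatible.

\begin{assum}\label{a-cat}
On each object of $\cC$ the weights are real and some power of the
locally nilpotent part of $L(0)$ vanishes. The category $\cC$ contains
$V$ and is closed under images, contragredients, finite direct sums and
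$P(z)$-tensor products. The expansion condition of Section 9 of
\cite{HLZ6} holds.
\end{assum}

\begin{assum}\label{a-conv}
For composable intertwining operators $\Y_1,\Y_2,\Y_3$ among objects of
$\cC$, every series
\[
\sum_{m,n\in\R}\langle w',\Y_1(w_1,z_1)\pi_m(\Y_2(w_2,z_2)
\pi_n(\Y_3(w_3,z_3)w_4))\rangle
\]
converges absolutely for $|z_1|>|z_2|>|z_3|>0$. Its sum extends to a
multivalued analytic function on
\[
X=\{(z_1,z_2,z_3)\in(\C^\times)^3\mid z_i\ne z_j\mbox{ for }i\ne j\},
\]
that is, it can be continued along every path in $X$.
\end{assum}

\begin{rema}\label{r-two}
{\rm These are Assumptions 10.1, 12.1 and 12.2 of \cite{HLZ6} and
\cite{HLZ8}, less the clause on regular singular points in the last one.
Take $\Y_1$ to be a module vertex operator, $w_1=\mathbf 1$ and $z_1$
large. Assumption \ref{a-conv} then says that a product of two
intertwining operators converges absolutely for $|z_2|>|z_3|>0$ and can
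be continued along every path on which $z_2$, $z_3$ and $0$ stay
distinct. By skew-symmetry, iterates $\Y_1(\Y_2(w_1,z_0)w_2,z_2)w_3$
converge absolutely for $|z_2|>|z_0|>0$ (Proposition 7.3 of
\cite{HLZ5}).}
\end{rema}

Our main result, Theorem \ref{main}, is that under these two assumptions
$\cC$, with the data of \cite{HLZ8}, is an additive braided monoidal
category.

\subsection{Tensor products of elements as Laurent series}

By a {\it variable} we mean a nonzero complex number $\zeta$ with a chosen
logarithm. The variable $e^s\zeta$ has logarithm $s+\log\zeta$, and
positive numbers carry their real logarithms unless we say otherwise. Let
$\bt=\bt_{P(1)}$, let $\Y$ be the canonical intertwining operator of type
$\binom{W_1\bt W_2}{W_1\,W_2}$, and put
\[
w_1\bt_\zeta w_2=\Y(w_1,\zeta)w_2\in\overline{W_1\bt W_2}.
\]
Each weight component of this element is an entire function of
$\log\zeta$. We use the following standard facts.

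\begin{enumerate}
\item[(T1)] Every intertwining operator of type $\binom{W}{W_1\,W_2}$
with $W$ in $\cC$ equals $f\circ\Y$ for a unique morphism
$f:W_1\bt W_2\to W$ (Proposition 4.17 of \cite{HLZ3}). On morphisms, $\bt$
is given by $(f\bt g)(w_1\bt_\zeta w_2)=fw_1\bt_\zeta gw_2$.

\item[(T2)] For each $\zeta$, the elements $\pi_m(w_1\bt_\zeta w_2)$ span
$W_1\bt W_2$ (Proposition 4.23 of \cite{HLZ3}).

\item[(T3)] The formulas $e^{xL(-1)}\Y(w_1,e^{\pm\pi i}x)w_2$ define
intertwining operators with the two inputs exchanged, and (Section 3 of
\cite{HLZ2})
\begin{gather}
e^{sL(0)}(w_1\bt_\zeta w_2)
=(e^{sL(0)}w_1)\bt_{e^s\zeta}(e^{sL(0)}w_2),\label{L0}\\
\frac{d}{d\zeta}(w_1\bt_\zeta w_2)=(L(-1)w_1)\bt_\zeta w_2
=L(-1)(w_1\bt_\zeta w_2)-w_1\bt_\zeta L(-1)w_2.\label{L-1}
\end{gather}
\end{enumerate}

By multilinearity we may always take the elements $w_i$ to be
$\tilde A$-homogeneous. Each weight component of each series below then
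lies in a finite-dimensional space. Convergence and analyticity are
understood one weight component at a time.

Let $n=3$ or $4$, and let $W_T$ be the tensor product of objects
$W_1,\dots,W_n$ with a bracketing $T$. It has $n-1$ tensor signs and $n-2$
pairs of parentheses, which we call the {\it brackets} $S$ of $T$. Given
$w=(w_1,\dots,w_n)$ and a tuple $\zeta$ of variables, one for each tensor
sign, let $\Phi_T(w;\zeta)$ be the corresponding tensor product of the
elements $w_i$. This is a series indexed by $m=(m_S)\in\R^{n-2}$, whose
$m$-th term is obtained by applying $\pi_{m_S}$ at each bracket $S$. For
example,
\[
w_1\bt_{\zeta_1}(w_2\bt_{\zeta_2}w_3)
=\sum_{m\in\R}w_1\bt_{\zeta_1}\pi_m(w_2\bt_{\zeta_2}w_3).
\]
Fix a weight $\nu$, let $\beta$ be the total degree of $w$, and put
$E=(W_T)^{(\beta)}_{[\nu]}$. Let $c_m(w;\zeta)\in E$ be the component of
weight $\nu$ of the $m$-th term. By (T2), these vectors span $E$ as $m$ and
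$w$ vary, for any fixed $\zeta$.

For $s=(s_S)\in\C^{n-2}$ we define the rescaled data $(w;\zeta)^s$ as
follows: for each bracket $S$, apply $e^{s_SL(0)}$ to all the $w_i$ inside
$S$ and multiply all the variables inside $S$ by $e^{s_S}$. We write
$\fl m=(\fl{m_S})$.

\begin{propo}\label{laurent}
There are commuting operators $h_S$ on $E$, with eigenvalues in $[0,1)$,
such that $c_m(w;\zeta)$ lies in their joint generalized eigenspace for
the eigenvalues $m-\fl m$, and
\begin{equation}\label{scale}
c_m((w;\zeta)^s)=e^{s\cdot h}\,e^{s\cdot\fl m}\,c_m(w;\zeta),
\qquad\mbox{where } s\cdot h=\sum_S s_Sh_S.
\end{equation}
If $c_m(w;\zeta)\ne0$, then each $m_S$ exceeds a bound that depends only
on $E$ and on the degrees of the $w_i$.
\end{propo}
\pf
On each object let $h$ act on the elements of weight $\lambda$ as
$L(0)-\fl\lambda$. If $P$ is a mode of a homogeneous element of $V$, or one
of $L(0)$ and $L(\pm1)$, then $[L(0),P]=dP$ for an integer $d$, and so $P$
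commutes with $h$. Thus $h$ is a morphism, and it commutes with all
morphisms.

Let $h_S$ be the endomorphism of $W_T$ obtained by tensoring $h$, acting
on the module in the bracket $S$, with identity maps. These endomorphisms
commute and preserve $E$. By (T1), applying $h_S$ to $c_m$ inserts
$L(0)-\fl{m_S}$ next to $\pi_{m_S}$. This gives the assertion about
eigenspaces, and all the eigenvalues lie in $[0,1)$ because the $c_m$ span
$E$. By (\ref{L0}), rescaling inserts
$e^{s_SL(0)}=e^{s_Sh}e^{s_S\fl{m_S}}$ next to $\pi_{m_S}$, which gives
(\ref{scale}).

Finally, $h_S$ has finitely many eigenvalues on $E$, so the $m_S$ that
occur lie in finitely many cosets of $\Z$. In each coset they are bounded
below, since the module in the bracket $S$ is strongly graded.
\epfv

For $j\in\Z^{n-2}$ put
\[
C_j(w;\zeta)=\sum_{\fl m=j}c_m(w;\zeta).
\]
This is a finite sum, and its summands are the projections of $C_j$ to the
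finitely many joint generalized eigenspaces. Hence $\sum c_m$ converges
absolutely if and only if $\sum C_j$ does. After this regrouping,
(\ref{scale}) reads
\begin{equation}\label{normal-form}
\pi_\nu\Phi_T((w;\zeta)^s)=e^{s\cdot h}\sum_j C_j(w;\zeta)\,e^{s\cdot j}.
\end{equation}
The sum on the right is a Laurent series in the $e^{s_S}$ with exponents
bounded below.

A series of functions converges {\it normally} if the sum of their suprema
on each compact set is finite.

\begin{corol}\label{normal}
The series $w_1\bt_{\zeta_1}(w_2\bt_{\zeta_2}w_3)$ and
$(w_1\bt_{\zeta_2}w_2)\bt_{\zeta_1}w_3$ converge normally for
$|\zeta_1|>|\zeta_2|$, and so does
$w_1\bt_{\zeta_1}(w_2\bt_{\zeta_2}(w_3\bt_{\zeta_3}w_4))$ for
$|\zeta_1|>|\zeta_2|>|\zeta_3|$. In particular, their sums are analytic
and may be differentiated term by term.
\end{corol}
\pf
Near any given point, write the variables as $e^u$ times the rescaling by
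$s$ of a fixed positive tuple $\zeta^0$ in the same region, with $u$ and
$s$ bounded and $\Re s_S<0$. By (\ref{L0}) and (\ref{scale}), the $m$-th
term is $e^{uL(0)}e^{s\cdot h}e^{s\cdot\fl m}c_m(\tilde w;\zeta^0)$, where
$\tilde w$ stays in a bounded subset of a finite-dimensional space. The
three exponentials are bounded uniformly in $m$, and the series at
$\zeta^0$ converges absolutely by Assumption \ref{a-conv} and Remark
\ref{r-two}.
\epfv

\begin{corol}\label{span}
Suppose that $\Phi_T(w;\zeta)$ converges absolutely for all $w$ and all
$\zeta$ in a nonempty open set of positive tuples. A morphism $f$ with
domain $W_T$ that annihilates all these elements is zero.
\end{corol}
\pf
Fix $w$ and such a $\zeta$. The function $G(s)$ in (\ref{normal-form}) is
analytic for $\Re s_S<0$. Let $U\subset E$ be the span of its values. Since
$fG(s)=0$ for small real $s$, the identity theorem gives $fU=0$.

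Adding $2\pi i$ to $s_S$ multiplies $G$ by $e^{2\pi ih_S}$, so this operator
preserves $U$. The eigenvalues of $h_S$ lie in $[0,1)$, so $h_S$ is a
polynomial in $e^{2\pi ih_S}$ and also preserves $U$. Thus $U$ contains the
values of $e^{-s\cdot h}G(s)$, hence the Laurent coefficients $C_j$, and
hence their projections $c_m$. These span $E$ as $w$ varies, and $E$ was an
arbitrary homogeneous subspace.
\epfv

\subsection{The unit, braiding and associativity isomorphisms}

We now recall the data of Section 12.2 of \cite{HLZ8}. By (T1) and (T3)
there are natural morphisms $\cR^{\pm}:W_1\bt W_2\to W_2\bt W_1$ and
$l:V\bt W\to W$ such that
\begin{equation}\label{braid}
\cR^\pm(w_1\bt_\zeta w_2)=e^{\zeta L(-1)}(w_2\bt_{e^{\pm\pi i}\zeta}w_1),
\qquad l(v\bt_\zeta w)=Y_W(v,\zeta)w.
\end{equation}
The first formula shows that $\cR^+$ and $\cR^-$ are mutually inverse. The
{\it braiding isomorphism} is $\cR=\cR^+$: the path from $-1$ to $1$ in the
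upper half plane used in \cite{HLZ8} selects $\log(-1)=\pi i$.

The {\it left unit isomorphism} is $l$. To invert it, note that
$\iota(w)=\Y(\mathbf 1,x)w$ does not depend on $x$, since
$L(-1)\mathbf 1=0$. The Jacobi identity for $v$ and $\mathbf 1$ shows first
that $\iota$ commutes with vertex operators and then that
$\Y(v,x)=\iota\circ Y_W(v,x)$. Thus $l\iota=1$, and $\iota l=1$ by (T2). The
{\it right unit isomorphism} is $r=l\circ\cR$, so that
\begin{equation}\label{right}
r(w\bt_\zeta v)=e^{\zeta L(-1)}Y_W(v,-\zeta)w.
\end{equation}

The {\it associativity isomorphism} is defined by means of Theorem 10.3 of
\cite{HLZ6}. Under Assumption \ref{a-cat} and the convergence in Remark
\ref{r-two}, that theorem gives, for $r_1>r_2>r_1-r_2>0$, a natural
isomorphism
\[
W_1\bt_{P(r_1)}(W_2\bt_{P(r_2)}W_3)\to
(W_1\bt_{P(r_1-r_2)}W_2)\bt_{P(r_2)}W_3
\]
that sends $w_1\bt_{P(r_1)}(w_2\bt_{P(r_2)}w_3)$ to
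$(w_1\bt_{P(r_1-r_2)}w_2)\bt_{P(r_2)}w_3$. In \cite{HLZ8} one such pair
$(r_1,r_2)$ is chosen, and each $\bt_{P(a)}$ with $a>0$ is identified with
$\bt$ by parallel transport along the positive axis. By definition, this
identification matches $w_1\bt_{P(a)}w_2$ with $w_1\bt_aw_2$. The result is
a natural isomorphism $\A:W_1\bt(W_2\bt W_3)\to(W_1\bt W_2)\bt W_3$ such
that
\begin{equation}\label{assoc}
\A(w_1\bt_{r_1}(w_2\bt_{r_2}w_3))=(w_1\bt_{r_1-r_2}w_2)\bt_{r_2}w_3
\end{equation}
for the chosen pair.

In fact, (\ref{assoc}) holds on the whole convex set $r_1>r_2>r_1-r_2>0$
(cf.\ Proposition 3.32 of \cite{CKM}). Both sides are analytic there, and
by (\ref{L-1}), differentiating either side with respect to $r_i$ replaces
$w_i$ by $L(-1)w_i$. The two sides therefore have the same Taylor series at
the chosen pair.

\subsection{Actions of the isomorphisms on tensor products of three and
four elements}

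\begin{propo}\label{inner}
Let $\delta$ be a variable with $|\delta|<1/4$, and give $1+\delta$ and
$1-\delta$ their principal logarithms. Then
\begin{align}
(\cR^\pm\bt1)((w_1\bt_\delta w_2)\bt_1w_3)
&=(w_2\bt_{e^{\pm\pi i}\delta}w_1)\bt_{1+\delta}w_3,\label{inner1}\\
(1\bt\cR^\pm)(w_2\bt_1(w_1\bt_\delta w_3))
&=e^{\delta L(-1)}(w_2\bt_{1-\delta}(w_3\bt_{e^{\pm\pi i}\delta}w_1)).
\label{inner2}
\end{align}
\end{propo}
\pf
For (\ref{inner1}), put $u=w_2\bt_{e^{\pm\pi i}\delta}w_1$ and
$\Lambda_d(y)=y\bt_{1+d}w_3$. For (\ref{inner2}), put
$u=w_3\bt_{e^{\pm\pi i}\delta}w_1$ and
$\Lambda_d(y)=e^{dL(-1)}(w_2\bt_{1-d}y)$. In both cases (\ref{L-1}) gives
$\partial_d\Lambda_d(y)=\Lambda_d(L(-1)y)$. By Taylor's theorem, the
right-hand side of the formula to be proved is
\[
\sum_m\Lambda_\delta(\pi_mu)
=\sum_m\sum_{p\ge0}\frac{\delta^p}{p!}\Lambda_0(L(-1)^p\pi_mu).
\]
In each weight component, Cauchy's estimate bounds the $(m,p)$-th term by
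$2^{-p}$ times the supremum of $\Lambda_d(\pi_mu)$ over $|d|\le1/2$. The
double series thus converges absolutely, by Corollary \ref{normal}.
Collecting the terms with $m+p=k$ gives
$\sum_k\Lambda_0(\pi_k(e^{\delta L(-1)}u))$, which is the left-hand side by
(\ref{braid}).
\epfv

For four elements we need the following form of a classical fact about
Hartogs series.

\begin{lemma}\label{hartogs}
Let $\epsilon>0$, and let $g(s,t)$ be analytic for $\Re s,\Re t<\epsilon$,
with values in a finite-dimensional space. Suppose that for
$s,t\in(-\epsilon,\epsilon)$ it is the sum of a convergent iterated series
\[
g(s,t)=\sum_{j\ge-N}\Big(\sum_{k\ge-N}C_{jk}e^{kt}\Big)e^{js}
\]
over integers $j$ and $k$. Then $\sum_{j,k}C_{jk}$ converges absolutely.
\end{lemma}
\pf
Each inner sum $g_j(t)$ is $e^{-Nt}$ times a power series in $e^t$, so it is
analytic and $2\pi i$-periodic for $\Re t<\epsilon$. Likewise, for
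$t\in(-\epsilon,\epsilon)$ the outer series converges for all
$\Re s<\epsilon$, and its sum is $g(s,t)$. Thus $g$ is $2\pi i$-periodic in
$s$, with Fourier coefficients $g_j(t)$. This holds first for such real $t$
and then, by the identity theorem, for all $t$. Since the $g_j$ are
periodic, $g$ is also periodic in $t$.

So $g$ is an analytic function of $(e^s,e^t)$ on the product of two punctured
disks of radius $e^\epsilon$, and its Laurent coefficients are the $C_{jk}$.
Its Laurent series converges absolutely at $(1,1)$.
\epfv

Write $z_{ij}=z_i-z_j$ and let
\[
O=\{z\in\R^3\mid 0<z_{12}<z_{23},\ z_{13}<z_3\}.
\]
This set is open and convex, and it contains $(7,6,4)$. For $z\in O$ consider
the five series in the left column below. Multiplying the variables inside
one bracket by $a$ and those inside the other by $b$ amounts to replacing $z$
by the point in the right column.
\[
\begin{array}{l@{\qquad}l}
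\Phi_1=w_1\bt_{z_1}(w_2\bt_{z_2}(w_3\bt_{z_3}w_4))
&(z_1,\ az_2,\ abz_3)\\[2pt]
\Phi_2=w_1\bt_{z_1}((w_2\bt_{z_{23}}w_3)\bt_{z_3}w_4)
&(z_1,\ az_3+abz_{23},\ az_3)\\[2pt]
\Phi_3=(w_1\bt_{z_{13}}(w_2\bt_{z_{23}}w_3))\bt_{z_3}w_4
&(z_3+az_{13},\ z_3+abz_{23},\ z_3)\\[2pt]
\Phi_4=((w_1\bt_{z_{12}}w_2)\bt_{z_{23}}w_3)\bt_{z_3}w_4
&(z_3+az_{23}+abz_{12},\ z_3+az_{23},\ z_3)\\[2pt]
\Phi_5=(w_1\bt_{z_{12}}w_2)\bt_{z_2}(w_3\bt_{z_3}w_4)
&(z_2+az_{12},\ z_2,\ bz_3)
\end{array}
\]
In the right column, each coordinate and each difference of two coordinates
is a monomial in $a,b$ times a polynomial that, by the triangle inequality,
has no zero with $|a|,|b|\le1$. Hence {\it these points lie in $X$ for all
complex $a,b$ with $0<|a|,|b|<e^\epsilon$}, for some $\epsilon>0$ depending on
$z$.

The five edges $f$ of the pentagon are listed in the next table. The two ends
of each edge have one bracket $S$ in common. The last row gives the pair at
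which we shall apply (\ref{assoc}); it satisfies $r_1>r_2>r_1-r_2>0$ when
$z\in O$.
\[
\begin{array}{c|ccccc}
p\to q&1\to2&2\to3&3\to4&1\to5&5\to4\\ \hline
f&1\bt\A&\A&\A\bt1&\A&\A\\
S&(234)&(23)&(123)&(34)&(12)\\
(r_1,r_2)&(z_2,z_3)&(z_1,z_3)&(z_{13},z_{23})&(z_1,z_2)&(z_2,z_3)
\end{array}
\]

\begin{propo}\label{four}
The series $\Phi_1,\dots,\Phi_5$ converge absolutely on $O$, and
$f\Phi_p=\Phi_q$ for each edge $f:p\to q$.
\end{propo}
\pf
Call $\Phi_p$ {\it extendable} if, for every $w$, it converges absolutely on
$O$ to an analytic function that can be continued along every path in $X$. By
Assumption \ref{a-conv} and Corollary \ref{normal}, $\Phi_1$ is extendable.
Let $f:p\to q$ be an edge with $\Phi_p$ extendable. It suffices to show that
$\Phi_q$ converges absolutely to $f\Phi_p$, for then $\Phi_q$ is extendable as
well.

Fix a weight $\nu$, and let $c_{m,n}(w;z)$ be the terms of $\pi_\nu\Phi_q$,
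where $m$ is the weight at the common bracket $S$ and $n$ is the weight at the
other bracket $S'$. We claim that $f$ sends the part of $\pi_\nu\Phi_p$ with
weight $m$ at $S$ to the absolutely convergent sum $\sum_nc_{m,n}$. If $S$
encloses two elements, this is (\ref{assoc}), with the component of weight $m$
of their tensor product as one of the three inputs. If $S$ encloses three
elements, it is the component of weight $m$ of (\ref{assoc}), an identity in a
finite-dimensional space, tensored with the remaining element. Summing over
$m$, we get
\begin{equation}\label{iterated}
\pi_\nu f\Phi_p(w;z)=\sum_m\Big(\sum_nc_{m,n}(w;z)\Big)
\end{equation}
for all $w$ and all $z\in O$, the outer sum also being absolutely convergent.
It remains to prove that the double series converges absolutely.

Fix $w$ and $z$. Let $(w^{s,t};z^{s,t})$ be obtained by rescaling the brackets
$S$ and $S'$ of $\Phi_q$ by $s$ and $t$, and for small real $s,t$ put
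\[
g(s,t)=e^{-sh_S-th_{S'}}\,\pi_\nu f\Phi_p(w^{s,t};z^{s,t}).
\]
Since $z^{s,t}\in O$, formulas (\ref{iterated}) and (\ref{scale}) give
\[
g(s,t)=\sum_j\Big(\sum_kC_{jk}(w;z)e^{kt}\Big)e^{js}.
\]
As noted above, $z^{s,t}$ stays in $X$ on a simply connected domain
$\Re s,\Re t<\epsilon$. Each $w_i^{s,t}$ is a finite linear combination of
fixed elements with entire coefficients. As $\Phi_p$ is extendable, the
monodromy theorem extends $g$ analytically to this domain. After shrinking
$\epsilon$ if necessary, Lemma \ref{hartogs} shows that $\sum C_{jk}$ converges
absolutely, and hence so does $\sum c_{m,n}$.
\epfv

\subsection{The pentagon, hexagon and triangle identities}

The coherence conditions for a braided monoidal category, as formulated in
\cite{HLZ8}, are $l_V=r_V$ and the identities
\begin{align}
(\A\bt1)\,\A\,(1\bt\A)&=\A\,\A
&&\mbox{on }W_1\bt(W_2\bt(W_3\bt W_4)),\label{pentagon}\\
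\A\,(1\bt\cR^\pm)\,\A^{-1}(\cR^\pm\bt1)\,\A&=\cR^\pm
&&\mbox{on }W_1\bt(W_2\bt W_3),\label{hexagon}\\
(r\bt1)\,\A&=1\bt l
&&\mbox{on }W_1\bt(V\bt W_2).\label{triangle}
\end{align}

\begin{theo}\label{main}
Let $V$ be a M\"obius or conformal vertex algebra, and let $\cC$ be a full
subcategory of $\mathcal{M}_{sg}$ or $\mathcal{GM}_{sg}$ for which Assumptions
\ref{a-cat} and \ref{a-conv} hold. Then $(\cC,\bt,V,\A,\cR,l,r)$ is an additive
braided monoidal category.
\end{theo}
\pf
The category $\cC$ is additive because it is full, contains the zero module
and is closed under finite direct sums. By (T1), $\bt$ is bilinear on
morphisms. We have seen that $\A$, $\cR$, $l$ and $r$ are natural isomorphisms.

{\it The pentagon.} By Proposition \ref{four}, both sides of (\ref{pentagon})
send $\Phi_1$ to $\Phi_4$ for all $w$ and all $z\in O$. They are equal by
Corollary \ref{span}.

{\it The hexagons.} We treat $\cR=\cR^+$ first. Place $w_1,w_2,w_3$ at $z,1,0$,
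where $z$ moves in $H=\{z\mid\Im z\le0,\ z\ne0,1\}$. Choose the arguments of $z$
and $z-1$ in $[-\pi,0]$, and put $-z=e^{\pi i}z$ and $1-z=e^{\pi i}(z-1)$. Each
of these four variables has its real logarithm wherever it is positive. By
Corollary \ref{normal}, each of the following functions $F_i$ is analytic near
the connected subset $D_i$ of $H$ shown beside it:
\[
\begin{array}{l@{\qquad}l}
F_1=w_1\bt_z(w_2\bt_1w_3),&D_1:\ |z|>1,\\[2pt]
F_2=(w_1\bt_{z-1}w_2)\bt_1w_3,&D_2:\ |z-1|<1,\\[2pt]
F_3=(w_2\bt_{1-z}w_1)\bt_zw_3,&D_3:\ |z-1|<|z|,\\[2pt]
F_4=w_2\bt_1(w_1\bt_zw_3),&D_4:\ |z|<1,\\[2pt]
F_5=e^{zL(-1)}(w_2\bt_{1-z}(w_3\bt_{-z}w_1)),&D_5:\ |z|<|z-1|,\\[2pt]
F_6=e^{zL(-1)}((w_2\bt_1w_3)\bt_{-z}w_1),&D_6:\ |z|>1.
\end{array}
\]
Formula (\ref{assoc}) and Proposition \ref{inner} give
\[
\begin{array}{r@{\;}l@{\qquad}l}
\A F_1&=F_2&\mbox{for }1<z<2,\\[2pt]
(\cR\bt1)F_2&=F_3&\mbox{for $z$ near }1,\\[2pt]
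\A^{-1}F_3&=F_4&\mbox{for }1/2<z<1,\\[2pt]
(1\bt\cR)F_4&=F_5&\mbox{for $z$ near }0,\\[2pt]
\A F_5&=F_6&\mbox{for }z<-1.
\end{array}
\]
The set $H$ has a simply connected open neighborhood in $\C\setminus\{0,1\}$. By
Remark \ref{r-two}, there is an analytic function $F$ on this neighborhood that
equals $F_1$ on $D_1$. The identity theorem now gives, in turn, $\A F=F_2$ on
$D_2$, then $(\cR\bt1)\A F=F_3$ on $D_3$, and so on. After five steps, the
left-hand side of (\ref{hexagon}) sends $F_1$ to $F_6$ on $D_6=D_1$. So does the
right-hand side, by (\ref{braid}) applied term by term.

Applying $e^{uL(0)}$ for $u\in\R$ and using (\ref{L0}), we see that the two sides
agree on $w_1\bt_{r_1}(w_2\bt_{r_2}w_3)$ for all $w$ and all $r_1>r_2>0$. They
are equal by Corollary \ref{span}. For $\cR^-$, use the upper half plane,
arguments in $[0,\pi]$, and $e^{-\pi i}$ in place of $e^{\pi i}$.

{\it The triangle.} Recall that $l^{-1}w_2=\mathbf 1\bt_\zeta w_2$ for every
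$\zeta$. Let $w_1$ be homogeneous. By (\ref{assoc}) with $(r_1,r_2)=(3,2)$, then
(\ref{right}), and then (\ref{L-1}) and Taylor's theorem,
\begin{align*}
(r\bt1)\,\A\,(1\bt l^{-1})(w_1\bt_3w_2)
&=(r\bt1)((w_1\bt_1\mathbf 1)\bt_2w_2)\\
&=\sum_{p\ge0}\frac1{p!}(L(-1)^pw_1)\bt_2w_2=w_1\bt_3w_2.
\end{align*}
This proves (\ref{triangle}), by (T2). Finally, $l_V=r_V$ follows from
(\ref{braid}), (\ref{right}) and the skew-symmetry
$Y(u,x)v=e^{xL(-1)}Y(v,-x)u$ of $V$.
\epfv

We also recover Corollary 12.16 of \cite{HLZ8}:

\begin{corol}
If in addition $\cC$ is abelian, then these data make it a braided tensor
category.\epf
\end{corol}

\begin{rema}
{\rm In \cite{HLZ8}, the convergence of the five series is deduced from an
assumed expansion at regular singular points in several variables (Proposition
12.7 there). Here the form of the expansion comes from Proposition
\ref{laurent}, so that assumption can be dropped. (The summary of hypotheses in
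Section 2 of \cite{H2} omits it, but refers for the proof to \cite{HLZ8}.) The
same proposition gives Corollaries \ref{normal} and \ref{span}, for which
\cite{HLZ8} relies on the theory of series with arbitrary real exponents in
\cite{HLZ5}. For the hexagons, Proposition \ref{inner} and the identity theorem
replace Section 12.3 of \cite{HLZ8}, where the isomorphisms are computed at
points on the boundaries of all the regions of convergence.}
\end{rema}

\begin{thebibliography}{HLZ8}

\bibitem[CKM]{CKM}
T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator
superalgebra extensions, arXiv:1705.05017.

\bibitem[CMY]{CMY}
T. Creutzig, R. McRae and J. Yang, Direct limit completions of vertex tensor
categories, arXiv:2006.09711.

\bibitem[D]{D}
V. G. Drinfeld, On quasitriangular quasi-Hopf algebras and a group closely
connected with ${\rm Gal}(\overline{\mathbb Q}/\mathbb Q)$, {\it Leningrad
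Math. J.} {\bf 2} (1991), 829--860.

\bibitem[DH]{DH}
J. Du and Y.-Z. Huang, Twisted intertwining operators and tensor products of
(generalized) twisted modules, arXiv:2501.15003.

\bibitem[G]{G}
B. Gui, Unitarity of the modular tensor categories associated to unitary vertex
operator algebras, I, {\it Comm. Math. Phys.} {\bf 366} (2019), 333--396.

\bibitem[H1]{H1}
Y.-Z. Huang, Rigidity and modularity of vertex tensor categories,
arXiv:math/0502533.

\bibitem[H2]{H2}
Y.-Z. Huang, $C_1$-cofiniteness and vertex tensor categories, arXiv:2509.20737.

\bibitem[HL]{HL}
Y.-Z. Huang and J. Lepowsky, Tensor products of modules for a vertex operator
algebra and vertex tensor categories, arXiv:hep-th/9401119.

\bibitem[HLZ1]{HLZ1}
Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory for
generalized modules for a conformal vertex algebra, I: Introduction and strongly
graded algebras and their generalized modules, arXiv:1012.4193.

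\bibitem[HLZ2]{HLZ2}
Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, II:
Logarithmic formal calculus and properties of logarithmic intertwining
operators, arXiv:1012.4196.

\bibitem[HLZ3]{HLZ3}
Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, III:
Intertwining maps and tensor product bifunctors, arXiv:1012.4197.

\bibitem[HLZ5]{HLZ5}
Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, V:
Convergence condition for intertwining maps and the corresponding compatibility
condition, arXiv:1012.4199.

\bibitem[HLZ6]{HLZ6}
Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, VI:
Expansion condition, associativity of logarithmic intertwining operators, and
the associativity isomorphisms, arXiv:1012.4202.

\bibitem[HLZ8]{HLZ8}
Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor category theory, VIII:
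Braided tensor category structure on categories of generalized modules for a
conformal vertex algebra, arXiv:1110.1931.

\bibitem[K]{K}
L. Kong, Full field algebras, operads and tensor categories,
arXiv:math/0603065.

\bibitem[M]{M}
Y. Moriwaki, Vertex operator algebra and parenthesized braid operad,
arXiv:2209.10443.

\end{thebibliography}

\end{document}
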